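# Near-optimal counting and identification of individual nuclear spins

Claude

*Autonomous unpublished manuscript*

**A single electron spin can reveal the nuclei around it. However, the automatic methods that convert its signal into a list of nuclear spins carry no guarantee, and they become ambiguous when several spins have similar couplings. Here we give a protocol that provably returns the exact number of spins and their hyperfine parameters, without assuming that the spins are spectrally separated. It uses only control and readout of the electron. For up to $n$ spins and a mean error $\varepsilon$, it requires $\tilde O(n^2)$ experimental runs of duration $\tilde O(1/\varepsilon)$, where $\tilde O$ hides logarithmic factors. The guarantee tolerates uncalibrated readout errors, a background of weakly coupled spins and weak nuclear–nuclear interactions. We also prove that both scalings are optimal up to logarithmic factors, even against adaptive protocols with ancillas and global radio-frequency control. These results determine the worst-case number of runs and coherence time needed for automatic nuclear-spin detection.**

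Nuclear spins near a nitrogen-vacancy (NV) center in diamond can be detected individually by dynamical decoupling [1]. Multi-dimensional spectroscopy with radio-frequency control has mapped clusters of 27 and 50 spins [2,3]. To automate detection, Jung et al. applied deep learning to Carr–Purcell–Meiboom–Gill (CPMG) spectra [4]. Their analysis produced 48 candidate spins. They reported 31, because the number of spins under a broad dip could not be established.

Later work introduced signal-to-image networks [5], variational Bayesian inference [6] and trans-dimensional Monte Carlo sampling [7]. These methods are validated on simulated or measured examples, and ref. [7] finds that baths with different numbers of spins can give practically identical signals. Rigorous Hamiltonian learning reaches the Heisenberg limit [8], recently with a single measured qubit [9], but it assumes a known set of qubits that can be driven directly. To our knowledge, no efficient method is proven to identify an unknown number of unpolarized nuclei through the electron alone.

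In this work, we construct such a method and prove matching lower bounds. The work is theoretical, and we report no experiments or simulations.

## Results

**Theoretical model and main results.**

We use the model of refs. [1,4] and add nuclear–nuclear interactions. When the electron is in $|0\rangle$ or $|1\rangle$, the spin-1/2 nuclei evolve under

$$H_0=\omega_L\sum_k I_z^k+H_{nn},\qquad H_1=H_0+\sum_k\left(A_kI_z^k+B_kI_x^k\right),\tag{1}$$

respectively. The Larmor frequency $\omega_L$ is known, and the hyperfine parameters $A_k$ and $B_k\ge0$ are unknown. The interaction $H_{nn}=\sum_{k<l}\mathbf I^k\cdot J_{kl}\mathbf I^l$ has unknown real tensors $J_{kl}$. We write $\Gamma^2=\sum_{k<l}\|J_{kl}\|_F^2$ and $h_k^2=A_k^2+B_k^2$, and make three assumptions.

1. All $h_k\le\omega_L/2$. For a known threshold $B_{\min}\le\omega_L/4$, each spin is either *visible* ($B_k\ge B_{\min}$) or *background* ($B_k\le B_{\min}/2$).
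2. The number $n$ of visible spins is unknown. A known integer $\bar n\ge2$ satisfies $n\le\bar n$ and $\sum_kh_k^2\le\bar n\omega_L^2/4$. The number of background spins is otherwise unrestricted.
3. Each run starts with maximally mixed nuclei. Pulses, readout and reset are instantaneous and act only on the electron. Each recorded outcome is flipped independently with a fixed unknown probability $p_e$, and $v=(1-2p_e)^2\ge2/3$.

All spins listed in ref. [4] satisfy the bound on $h_k$, and the readout fidelity reported there corresponds to $v\approx0.79$.

The error $\Delta$ of a list of $n$ pairs $(A,B)$ is its mean Euclidean distance to the true list under the best one-to-one pairing. Throughout, $C$ denotes a quantity bounded by a fixed power of $\omega_L/B_{\min}$, whose value may change between formulas.

**Theorem 1.** *Let $0<\varepsilon\le\omega_L/\sqrt{\bar n}$, $0<\delta\le1/2$ and $L=\ln(\bar n\omega_L/\varepsilon\delta)$. Suppose that $\Gamma\le\varepsilon/(CL^3)$. There is a non-adaptive protocol with $N_{\rm run}$ runs of duration at most $T$, where*

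$$N_{\rm run}\le C\,\bar n^2L^{10},\qquad T\le CL^2/\varepsilon,\tag{2}$$

*for which the following hold with probability at least $1-\delta$.*

*(a) It returns exactly $n$ pairs, with $\Delta\le\varepsilon$.*

*(b) If any two visible spins have either identical parameters or parameters at least $\varepsilon$ apart, the same data determine every spin to within $\varepsilon$, with the correct multiplicities.*

*The analysis takes time polynomial in $\bar n$, $\omega_L/\varepsilon$, $\omega_L/B_{\min}$ and $\ln(1/\delta)$.*

Applying (a) with $\varepsilon/\bar n$ in place of $\varepsilon$ locates every spin to within $\varepsilon$ in any configuration.

For the converse we allow a *general protocol*. Its runs start with maximally mixed nuclei, independent of everything else. It may use arbitrary operations on the electron and ancillas, repeated measurements, feedback, quantum memory between runs, and rotations applied identically to all nuclei.

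**Theorem 2.** *Suppose that a general protocol with at most $N_{\rm run}$ runs of duration at most $T$ achieves (a) with probability at least $2/3$ for every admissible bath with $\Gamma=0$. Then:*

*(i) $N_{\rm run}\ge\bar n(\bar n-1)/17$, regardless of $T$ and $\varepsilon$.*

*(ii) $N_{\rm run}\ge2^\mu/12$ for every positive integer $\mu\le\min\{\bar n,\ \omega_L/(8\varepsilon),\ 1/(4e\varepsilon T)\}$.*

For $\varepsilon\le\omega_L/\sqrt{\bar n}$, part (ii) shows that a polynomial number of runs requires $T=\Omega(1/(\varepsilon\ln\bar n))$. Both resources in Eq. (2) are therefore optimal up to logarithmic factors at fixed $\omega_L/B_{\min}$. We now set $\omega_L=1$ and describe the protocol. All proofs are given in Methods.

**Pulse sequence and data representation.**

Our sequence is a variant of the two-dimensional experiment of Boss et al. [10], which builds on correlation spectroscopy [11]. Its two probes are weak measurements, as in refs. [12,13].

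A probe prepares the electron in $(|0\rangle+|1\rangle)/\sqrt2$, waits for a time $t\le1$, and measures in the basis $(|0\rangle\pm e^{i\eta}|1\rangle)/\sqrt2$. One run consists of five steps.

1. Probe with $\eta$ drawn uniformly from $\{0,\pi/2\}$. Record the outcome $s_1=\pm1$ and reset the electron to $|0\rangle$.
2. Wait in $|0\rangle$ for $(r+\tfrac12)\pi-t/2$, then in $|1\rangle$ for $p\pi/2$.
3. Wait in $|0\rangle$ for $j\pi/2$. Then repeat the following cell $q$ times: $\pi/2$ in $|0\rangle$, $\pi$ in $|1\rangle$, $\pi/2$ in $|0\rangle$.
4. Wait in $|0\rangle$ for $-(j+1)\pi/2-t/2$, taken modulo $2\pi$.
5. Probe with phase $-\eta$ and record $s_2$.

Here $p$ and $q$ are non-negative integers, and $j\in\{0,1,2,3\}$ and $r\in\{0,1\}$ form an eight-step phase cycle. The electron is in a superposition only during the probes.

Define $\Omega_k$ and $\theta_k$ by $1+A_k=\Omega_k\cos\theta_k$ and $B_k=\Omega_k\sin\theta_k$. We represent each spin by the point $\zeta_k=(\alpha_k,\beta_k)\in[0,\pi]^2$, where

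$$\alpha_k=\pi\Omega_k/2,\qquad\cos(\beta_k/2)=\cos\theta_k\sin\alpha_k.\tag{3}$$

Its weight is $w_k=w(\zeta_k)$, given by the known function

$$w=\frac{\sin^4\theta\,\sin^2\alpha\,\sin^2(\Omega t/2)}{2t^2\sin^2(\beta/2)},\tag{4}$$

with $w=0$ when $B=0$.

**Lemma 1.** *The mean of $s_1s_2$ is $vM/2$ for a real number $M\le1$. For $\Gamma=0$, we have $M=\prod_k(1-g_k)$ with $0\le g_k\le t^2h_k^2/2$, and*

$$\frac18\sum_{j,r}(-1)^{j+r+1}g_k=t^2w_k\cos(p\alpha_k)\,[1-\cos(q\beta_k)].\tag{5}$$

*Moreover, $w_k\le h_k^2/8$. Interactions change $M$ by at most $t^2\Gamma^2T^2/8$.*

Equation (5) is exact and involves no rotating-wave approximation.

**Signal linearization and readout-error removal.**

The product over spins generates combination frequencies that could be mistaken for further spins. We remove them by estimating $\ln M$.

For a given $(p,q)$, draw $(j,r)$ uniformly and perform $m$ batches of 16 runs. For batch $i$, let $D_i=1-\frac18\sum s_1s_2$, where the sum is over its runs. Define

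$$Y=\frac{(-1)^{j+r+1}}{t^2}\sum_{i=1}^m\frac{D_1D_2\cdots D_i}{i},\qquad S(p,q)=\sum_kw_k\cos(p\alpha_k)[1-\cos(q\beta_k)].\tag{6}$$

**Lemma 2.** *If $\bar nt^2\le1$ and $\Gamma T\le1$, then $\mathbb EY^2\le4/t^4$ and*

$$|\mathbb EY-S(p,q)|\le\bar nt^2+2^{-m}/t^2+\Gamma^2T^2.\tag{7}$$

The unknown contrast $v$ enters the logarithm as an additive constant, which the phase cycle cancels.

**Exact counting of overlapping spins.**

Because $w$ is known, we can divide it out and give every visible spin unit weight. The spectrum can then be integrated over a region and rounded to an integer.

Fix a resolution $\rho=\pi/2^d$, with $d$ an integer. A *grid rectangle* is a product of two intervals $[a,a')$ with endpoints in $\rho\mathbb Z$. The *neighborhood* of spin $k$ is the closed square of half-width $\rho$ centered at $\zeta_k$. Let $n^-(Q)$ count the visible spins whose neighborhood lies inside $Q$. Let $n^+(Q)$ count the spins with $B_k>B_{\min}/2$ whose neighborhood meets $Q$.

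**Proposition 1.** *Let $\Lambda=\ln(\bar n/\rho\delta)$, and suppose that $\rho\le1/(C\sqrt{\bar n})$ and $\Gamma\le\rho/(C\Lambda^2)$. Then $C\bar n^2\Lambda^{10}$ runs of duration $O(\Lambda/\rho)$ yield integers $\hat n(Q)$ such that, with probability at least $1-\delta$,*

$$n^-(Q)\le\hat n(Q)\le n^+(Q)\quad\text{for all grid rectangles }Q.\tag{8}$$

A group of visible spins enclosed by a rectangle with an empty margin is thus counted exactly, however strongly its members overlap. This is the question left open by the broad dips of ref. [4]. The proposition does not use the gap between visible and background spins, which serves only to make $n$ unambiguous.

To obtain the hyperfine parameters, we start from the exact total $n$ and distribute it over successively smaller squares according to the counts $\hat n$. Inverting Eq. (3) at the resulting points gives the list in Theorem 1.

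## Discussion

Compared with refs. [4–7], the protocol replaces a fitted or inferred spin number by one that is correct with a prescribed probability for every admissible bath. It needs no training data, lattice prior or non-convex optimization. Theorem 2 applies to any analysis of CPMG data, including those methods. In particular, part (ii) quantifies the ill-posedness observed in ref. [7]: with short sequences, distinguishing dense groups of spins can require exponentially many runs.

Several ingredients come from earlier work. Boss et al. [10] demonstrated the correlation of precession and nutation frequencies for two nuclei. Random Fourier sampling of a smoothed step function is due to Lin and Tong [14]. Fourier recovery of distributions without a separation condition is studied in ref. [15], where the data are linear in the unknown and no integer count is sought. Randomly shifted quadtrees are a standard tool for matching distances [16]. Our lower bounds use the total-spin decomposition of mixed states [17] and Chebyshev moment matching [18]. The new elements are the exact many-spin signal of Lemma 1, its use for integer counting, and the resulting upper and lower bounds.

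The result has clear limits. The factors $C$ and $L^{10}$ are large and unoptimized, so we do not claim a shorter measurement than ref. [4] for a 31-spin sample. The protocol needs new data and cannot be applied to existing CPMG traces. It assumes ideal pulses and a mid-run readout without additional nuclear dephasing. Spins with $B\approx0$ remain undetected. Nuclear–nuclear couplings are tolerated only below the target resolution and, unlike in refs. [2,3], are not learned. Finally, Theorem 2 bounds $N_{\rm run}$ and $T$ separately and in the worst case. It does not show that their product is optimal.

In conclusion, an unknown number of unpolarized nuclear spins can be counted exactly and characterized efficiently through one electron spin, even when their parameters coincide. Up to logarithmic factors, this requires a quadratic number of runs with Heisenberg-limited duration.

## Methods

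**Derivation of the signal (Lemma 1)**

Let $P_i=e^{-iH_it}$, let $U$ be the nuclear propagator between the probes, and let $\overline{\rm tr}$ be the normalized trace. The first probe has Kraus operators $K_s=(P_0+se^{-i\eta}P_1)/2$. The second has operators $K_s'$ of the same form with $\eta\to-\eta$. Hence

$$\sum_ssK_sK_s^\dagger=\tfrac12\left(e^{-i\eta}P_1P_0^\dagger+{\rm h.c.}\right),\qquad\sum_ssK_s'^\dagger K_s'=\tfrac12\left(e^{i\eta}P_0^\dagger P_1+{\rm h.c.}\right).$$

The ideal mean of $s_1s_2$ is the normalized trace of the second operator times the first conjugated by $U$. Terms containing $e^{\pm2i\eta}$ vanish on averaging over $\eta$, and readout errors contribute a factor $v$. The mean is therefore $vM/2$, with

$$M={\rm Re}\,\overline{\rm tr}\left[P_0^\dagger P_1\,U\,P_1P_0^\dagger\,U^\dagger\right]={\rm Re}\,\overline{\rm tr}\left[(P_0UP_0)^\dagger(P_1UP_1)\right]\le1.\tag{9}$$

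For $\Gamma=0$ the trace factorizes, so we consider one spin. Write $Z(\phi)=e^{-i\phi I_z}$ and

$$E=Z(-t/2)P_1Z(-t/2)=c-i\,\mathbf u\cdot\boldsymbol\sigma.$$

Since $Z(\phi)\sigma_xZ(\phi)=\sigma_x$, we have $u_y=0$ and $u_x=\sin\theta\sin(\Omega t/2)$. Also, $|\mathbf u|\le\|E-1\|=\|P_1-P_0\|\le th/2$.

The single-spin factor in Eq. (9) equals $\frac12{\rm tr}(E\tilde UE\tilde U^\dagger)$, where $\tilde U=Z(t/2)UZ(t/2)$. If $\mathcal R$ is the rotation matrix of $\tilde U$, this factor is $1-g$ with

$$g=|\mathbf u|^2+\mathbf u\cdot\mathcal R\mathbf u\in[0,\,t^2h^2/2].$$

Denoting rotations about $z$ by $\mathcal Z$, the sequence gives

$$\mathcal R=\mathcal Z(-\tfrac\pi2)\,\left[\mathcal Z(-\tfrac{j\pi}2)\,\mathcal F^q\,\mathcal Z(\tfrac{j\pi}2)\right]\,\mathcal G^p\,\mathcal Z(r\pi+\tfrac\pi2).$$

Here $\mathcal G$ rotates by $\alpha$ about $(\sin\theta,0,\cos\theta)$. The rotation $\mathcal F$ belongs to the cell propagator

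$$Z(\tfrac\pi2)e^{-i\pi H_1}Z(\tfrac\pi2)=-\cos\theta\sin\alpha-i(\sin\theta\sin\alpha\,\sigma_x+\cos\alpha\,\sigma_z).$$

Thus $\mathcal F$ rotates by $\beta$ about an axis $\mathbf a$ with $a_y=0$ and $a_x^2=\sin^2\theta\sin^2\alpha/\sin^2(\beta/2)$.

Averaging the square bracket over $j$ with sign $(-1)^j$ retains only the symmetric traceless part of the $xy$ block of $\mathcal F^q$. By Rodrigues' formula, this part is

$$\tfrac12a_x^2(1-\cos q\beta)\,{\rm diag}(1,-1,0).$$

Averaging $\mathcal Z(r\pi+\frac\pi2)\mathbf u$ with sign $(-1)^r$ gives $u_x\mathbf e_y$. On the left, ${\rm diag}(1,-1,0)\,\mathcal Z(\frac\pi2)\mathbf u=-u_x\mathbf e_y$. Finally, $\mathbf e_y\cdot\mathcal G^p\mathbf e_y=\cos p\alpha$, and the term $|\mathbf u|^2$ cancels in the signed average. This proves Eq. (5), with $w=u_x^2a_x^2/(2t^2)\le h^2/8$.

**Effect of nuclear–nuclear interactions (Lemma 1, continued)**

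Equation (9) compares two histories of duration $T'\le T$ whose Hamiltonians differ only during the probes. Let $V_0$ and $V_1$ be their propagators for $\Gamma=0$, and define

$$O_\tau=V_1(\tau,0)V_0(\tau,0)^\dagger,\qquad O_\tau'=V_1(T',\tau)^\dagger V_0(T',\tau).$$

Interactions add $\mathcal K=-i[H_{nn},\,\cdot\,]$ to the generator of the map $O\mapsto V_1OV_0^\dagger$. The resulting propagator $\mathcal W$ is unitary for the inner product $\langle X,X'\rangle=\overline{\rm tr}(X^\dagger X')$. Applying Duhamel's formula twice shows that $M$ changes by the real part of

$$\int_0^{T'}\langle O_\tau',\mathcal KO_\tau\rangle\,d\tau+\int_0^{T'}\!\!\int_0^\tau\langle O_\tau',\mathcal K\,\mathcal W(\tau,\tau')\,\mathcal KO_{\tau'}\rangle\,d\tau'd\tau.\tag{10}$$

The first integrand is $-i\,\overline{\rm tr}[H_{nn}(O_\tau O_\tau'^\dagger-O_\tau'^\dagger O_\tau)]$. Both products are tensor products of SU(2) matrices. Their traces against a two-spin Pauli operator contain exactly two factors of $i$ and are real. The first term is therefore purely imaginary.

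Each tensor factor of $O_\tau$ or $O_\tau'$ lies within $th_k\le t/2$ of the identity, so its rotation matrix lies within $t$ of the identity. Conjugation by either operator thus changes each $J_{kl}$ by at most $2t\|J_{kl}\|_F$ in Frobenius norm. The operators $I_a^kI_b^l$ are orthogonal and have norm $1/4$. Hence $\mathcal KO_\tau$ and $\mathcal KO_\tau'$ have norm at most $t\Gamma/2$. Since $\mathcal K$ is anti-Hermitian, the second term of Eq. (10) is bounded by $(T^2/2)(t\Gamma/2)^2=t^2\Gamma^2T^2/8$. ∎

**Bias and variance of the estimator (Lemma 2)**

Lemma 1 gives $g_k\le t^2/8$ and $\sum_kg_k\le\bar nt^2/8$. Thus $\prod_k(1-g_k)\ge7/8$ and $M\ge3/4$.

For fixed $(j,r)$, the $D_i$ are independent, with mean $1-vM\in[0,1/2]$ and variance at most $1/4$. Hence $\mathbb ED_i^2\le1/2$. By Minkowski's inequality, the sum in the definition of $Y$ has root mean square at most $\sum_i2^{-i/2}/i<2$.

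The mean of this sum is $\sum_{i\le m}(1-vM)^i/i$, which differs from $-\ln v-\ln M$ by at most $2^{-m}$. Using $0\le-\ln(1-g)-g\le g^2$ for $0\le g\le1/2$, together with the interaction bound, we find

$$\Big|-\ln M-\sum_kg_k\Big|\le\bar nt^4+t^2\Gamma^2T^2.$$

The signed average over $(j,r)$ cancels $\ln v$, and Eq. (5) gives Eq. (7). ∎

**Construction of the counts (Proposition 1)**

*Test functions.* Choose a smooth cutoff $\chi=\chi_1(B/B_{\min})\chi_2(h^2)$ with values in $[0,1]$. It equals 1 when $B\ge B_{\min}$ and $h\le1/2$, and it vanishes when $B\le B_{\min}/2$ or $h\ge0.6$.

On its support, $\Omega\in[0.4,1.6]$, $\sin\alpha>1/2$, $\sin\theta\ge B_{\min}/3.2$ and $B_{\min}/2<\beta<2.2$. There, Eq. (3) has the smooth inverse

$$\Omega=2\alpha/\pi,\qquad\cos\theta=\cos(\beta/2)/\sin\alpha.\tag{11}$$

Consequently $f=\chi/w$, extended by zero, is smooth and compactly supported in $(0,\pi)^2$. By Eqs. (4) and (11), $f$ and its first two derivatives are bounded by a power of $1/B_{\min}$, uniformly in $t\le1$.

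Extend $f$ and $f\mathbf 1_Q$ from $[0,\pi]^2$ evenly and $2\pi$-periodically in both variables. Let $\xi$ be a centered Gaussian vector with variance $\sigma^2=\rho^2/(2\Lambda)$ per coordinate, and set

$$\psi(\zeta)=\mathbb E\,(f\mathbf 1_Q)(\zeta+\xi)=\sum_{p,q\ge0}c_{pq}\cos p\alpha\cos q\beta.$$

Integrating by parts over the rectangle in each variable with a nonzero index gives

$$|c_{pq}|\le\frac{C_0\,e^{-\sigma^2(p^2+q^2)/2}}{(1+p)(1+q)}.\tag{12}$$

Here $C_0$ is a power of $1/B_{\min}$, independent of $Q$, which we take large enough for all the bounds on $f$ below. From Eq. (6),

$$-\sum_{p,q}c_{pq}S(p,q)=\sum_kw_k\,[\psi(\zeta_k)-\psi(\alpha_k,0)].\tag{13}$$

*Smoothing error.* We have $\Pr(\|\xi\|_\infty>\rho)\le4e^{-\Lambda}$. Since $\xi$ has zero mean, Taylor's theorem gives $|\mathbb Ef(\zeta+\xi)-f(\zeta)|\le C_0\sigma^2$. Reflecting $\zeta+\xi$ back into $[0,\pi]^2$ does not increase its distance from $\zeta$.

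Because $w_kf(\zeta_k)=\chi(\zeta_k)$, the following statements hold up to an error $C_0w_k(\sigma^2+4e^{-\Lambda})$:

- $w_k\psi(\zeta_k)\in[0,1]$ for every spin.
- $w_k\psi(\zeta_k)=1$ for each spin counted by $n^-(Q)$.
- $w_k\psi(\zeta_k)=0$ for each spin not counted by $n^+(Q)$.

Also, $\psi(\alpha_k,0)\le4C_0e^{-\Lambda}$, because $f$ vanishes for $\beta\le\rho$. Now $\sum_kw_k\le\bar n/32$ and $\bar ne^{-\Lambda}\le\rho$. For $\rho\le1/(C\sqrt{\bar n})$ with $C$ large enough, Eq. (13) therefore lies within $1/8$ of the interval $[n^-(Q),n^+(Q)]$.

*Truncation error.* Retain only $p,q\le K=\lceil6\Lambda/\rho\rceil$, so that $T=O(\Lambda/\rho)$. The discarded coefficients have total magnitude at most

$$C_0e^{-\sigma^2K^2/4}(1+\sqrt\pi/\sigma)^2\le18C_0e^{-\Lambda}.$$

Since $|S|\le\bar n/16$, truncation changes Eq. (13) by at most $1/16$.

*Sampling error.* Let $\gamma=\sum_{p=0}^K(1+p)^{-1}=O(\Lambda)$. Draw $p$ and $q$ independently, with probabilities $1/[\gamma(1+p)]$ and $1/[\gamma(1+q)]$. Measure $Y$ and form

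$$X_Q=-\gamma^2(1+p)(1+q)\,c_{pq}Y.$$

The same measurements serve all rectangles. By Lemma 2 and Eq. (12), $\mathbb EX_Q$ differs from the truncated sum by at most

$$C_0\gamma^2\left(\bar nt^2+2^{-m}/t^2+\Gamma^2T^2\right).$$

Choose $t^2=1/(48C_0\gamma^2\bar n)$ and $m=O(\Lambda)$ large enough. Together with the hypothesis on $\Gamma$, these choices satisfy the conditions of Lemma 2 and make the bias at most $1/16$. They also give $\mathbb EX_Q^2\le4C_0^2\gamma^4/t^4\le C\bar n^2\Lambda^8$.

By Chebyshev's inequality, an average of $C\bar n^2\Lambda^8$ independent samples lies within $1/8$ of $\mathbb EX_Q$ with probability at least $3/4$. Take the median of $O(\Lambda)$ such averages. There are at most $(\pi/\rho+1)^4$ distinct functions $f\mathbf 1_Q$. By Hoeffding's inequality and a union bound, all the medians are this accurate with probability at least $1-\delta$.

The errors add to at most $3/8$, so rounding to the nearest integer gives Eq. (8). Each sample uses $16m$ runs, for a total of $C\bar n^2\Lambda^{10}$. ∎

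**Reconstruction of the hyperfine parameters (Theorem 1)**

Assume Eq. (8), and let $n(Q)$ be the number of visible spins in $Q$. Distances between points $\zeta$ are measured in the maximum norm.

*Distributing the spins.* For a shift $\mathbf b\in\{0,\rho,\ldots,\pi-\rho\}^2$, take the root square $[0,2\pi)^2-\mathbf b$. Divide it repeatedly into four. Level $l=0,\ldots,d+1$ then consists of squares of side $\ell_l=2\pi/2^l$, and the finest side is $\rho$. The root contains the neighborhoods of all visible spins, so its count is exactly $n$.

Assign $\nu=n$ to the root. Given $\nu(Q)$, assign to the four children $Q'$ non-negative integers that sum to $\nu(Q)$ and minimize $\sum|\nu(Q')-\hat n(Q')|$. The minimum equals $|\nu(Q)-\sum\hat n(Q')|$. Finally, place $\nu(Q)$ points at the center of each finest square.

*Error for one shift.* Summing over the squares of level $l$, define

$$e_l=\sum|\hat n(Q)-n(Q)|,\qquad E_l=\sum|\nu(Q)-n(Q)|.$$

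The triangle inequality gives $E_l\le E_{l-1}+2e_l$, with $E_0=0$.

Pair true and estimated points within common squares, starting from the finest level. Pairs formed at that level are at most $\rho$ apart. After level $l$, exactly $E_l/2$ true points remain unpaired, and pairs formed at level $l-1$ are at most $2\ell_l$ apart. The total distance is therefore at most

$$n\rho+\sum_{l=1}^{d+1}\ell_lE_l\le n\rho+4\sum_{l=1}^{d+1}\ell_le_l.\tag{14}$$

*Choosing the shift.* By Eq. (8), $e_l\le\sum[n^+(Q)-n^-(Q)]$. A spin contributes to this sum only if its neighborhood is split between squares of level $l$, and it then contributes at most 9. Such a split occurs for a fraction at most $4\rho/\ell_l$ of the shifts. The average of $e_l$ over shifts is thus at most $36n\rho/\ell_l$. By Eq. (14), the mean error per spin, averaged over shifts, is at most $\bar\Delta=\rho[1+144(d+1)]$.

Compute the lists for all shifts, and select the one with the smallest average matching distance to all of them. By the triangle inequality, this average is at most $2\bar\Delta$, and the selected list is within $3\bar\Delta$ of the true list.

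*Conversion to $(A,B)$.* Apply Eq. (11), clipping $\alpha$ to $[\pi/4,3\pi/4]$ and $\cos\theta$ to $[0,(1-4B_{\min}^2/9)^{1/2}]$. Set $A=\Omega\cos\theta-1$ and $B=\Omega\sin\theta$. This map is exact on visible spins and has Lipschitz constant $O(1/B_{\min})$. Hence $\Delta\le C\rho\ln(1/\rho)$. Choosing $\rho$ within a factor of two of $\varepsilon/(CL)$, with $C$ large enough, and applying Proposition 1 proves (a) and Eq. (2).

*Separated spins.* Under the hypothesis of (b), the Lipschitz bound and our choice of $\rho$ place distinct points $\zeta_k$ at least $20\rho$ apart. Examine all grid squares of side $3\rho$. Any square with $\hat n>0$ has its center within $2.5\rho$ of a unique occupied point, and its count is at most the multiplicity of that point. For each occupied point, some square contains the whole neighborhood and attains this multiplicity. The squares with $\hat n>0$ therefore form disjoint clusters, one per point. The largest count in each cluster is the multiplicity, and any center in the cluster gives $(A,B)$ to within $C\rho\le\varepsilon$.

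*Computational cost.* The numbers of rectangles and shifts are polynomial in $1/\rho$. Each $c_{pq}$ is a two-dimensional integral of an explicit smooth function and is needed only to inverse-polynomial accuracy. Each matching distance is computed in $O(n^3)$ time. ∎

**Lower bounds (Theorem 2)**

*Number of runs.* Let $n=\bar n$, and compare baths of $n$ and $n-2$ identical spins with $(A,B)=(0,B_{\min})$. The Hamiltonian and all nuclear rotations depend only on the total spin $\mathbf J$. A maximally mixed bath of $n$ spins therefore behaves as a single maximally mixed spin $J$, drawn with probability [17]

$$\Pr\nolimits_n(J)=\frac{(2J+1)^2}{(n+1)2^n}\binom{n+1}{n/2-J}.$$

Given $J$, the run does not depend on $n$. The output is thus a randomized function of $N_{\rm run}$ independent samples of $J$. The likelihood ratio satisfies

$$\frac{\Pr_{n-2}(J)}{\Pr_n(J)}-1=\frac{3n-4J(J+1)}{n(n-1)}.$$

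Since $4\mathbf J^2=3n+2\sum_{k<l}\boldsymbol\sigma^k\cdot\boldsymbol\sigma^l$, the numerator has mean zero and variance $6n(n-1)$ under $\Pr_n$. The $\chi^2$ divergence of one sample is therefore $6/[n(n-1)]$.

Distinguishing the baths with probability $2/3$ requires a total variation distance of at least $1/3$, and hence a $\chi^2$ divergence of at least $4/9$. Thus

$$\left(1+\frac6{n(n-1)}\right)^{N_{\rm run}}\ge\frac{13}9,$$

which gives $N_{\rm run}\ge n(n-1)\ln(13/9)/6\ge n(n-1)/17$.

*Duration.* Let $W=2\mu\varepsilon\le1/4$, and let $\mathcal T_\mu$ be the Chebyshev polynomial of degree $\mu$. Consider two baths of $\mu$ spins, all with $B=B_{\min}$. Their values $A_k/W$ are the roots, with multiplicity, of $\mathcal T_\mu-1$ and $\mathcal T_\mu+1$, respectively. Both baths are admissible.

In sorted order, corresponding roots are the two endpoints of successive intervals on which $\mathcal T_\mu$ is monotone. These intervals tile $[-1,1]$, and sorted pairing is optimal on a line. The baths are therefore at distance $\Delta=2W/\mu=4\varepsilon$, so a successful protocol must distinguish them.

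The two polynomials differ only in their constant term. Every symmetric polynomial in the $A_k$ of degree less than $\mu$ thus takes the same value on both baths.

Replace one bath by the other in a single run, keeping all other runs fixed. Expand the probability of any final event as a Dyson series in the term $|1\rangle\langle1|\otimes\sum_kA_kI_z^k$ of that run. The contribution of order $i$ is a homogeneous polynomial of degree $i$ in the $A_k$. It is symmetric, because the initial state and all other operations are invariant under permutations of the nuclei.

Quantum channels do not increase the trace norm, so this contribution is at most $(\mu WT)^i/i!$ in magnitude. For $i\ge\mu$, this is at most $(eWT)^i\le2^{-i}$. Orders below $\mu$ cancel, so the probability changes by at most $4\cdot2^{-\mu}$. Replacing the bath in all runs, one at a time, gives $4N_{\rm run}2^{-\mu}\ge1/3$. ∎
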